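# Lifetime of dynamical stabilization: threshold, cost and exhaustion of stored energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A freely oscillating pivot can hold a pendulum upside down, but disturbances drain the energy stored in the pivot. Allahverdyan and Khalafyan studied this autonomous Kapitza pendulum by perturbation theory and simulation. They conjectured that the lifetime of its metastable state diverges at a critical back-reaction $\epsilon_c$. We prove the conjecture and determine the divergence, for arbitrary frequency, friction and mass ratio. The lifetime is at least of order $|\epsilon-\epsilon_c|^{-1/2}$, and for almost every initial condition this is its exact order. The lifetime $T$ and the dissipated power $P$ obey $T^2P\to\pi^2/\alpha$, where $\alpha$ depends neither on the back-reaction nor on the initial state. We also find the leading asymptotics of the lifetime under weak noise, and of the number of weak kicks survived. Both are given by one function of the stored energy, which is elementary for a fast pivot.

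## I. Introduction

Vibration can stabilize a state that is statically unstable. The effect was discovered for the inverted pendulum [1,2], and it underlies ion trapping [3] and Floquet engineering [4]. The vibration is usually prescribed from outside, so its energy supply is unlimited.

How long does stabilization last when the supply is finite? Allahverdyan and Khalafyan [5] made this question concrete by turning the pivot into an oscillator, the controller, on which the pendulum acts back. They derived a stability criterion for a fast controller with vanishing back-reaction. Their simulations showed that the inverted state is destroyed by repeated perturbations, by weak noise, or by a single perturbation when the back-reaction $\epsilon$ exceeds a value $\epsilon_c$. In the last case the state is metastable, and they conjectured that its lifetime diverges as $\epsilon\to\epsilon_c$. No law was obtained for any of the three lifetimes.

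Related studies treat different questions. For a prescribed drive, the stability boundary has been refined [6,7] and the modulation optimized [8]. A motor-driven pendulum on a recoiling base was recently simulated [9]. A pendulum on a spring-mounted mass is also a standard autoparametric system [10,11], usually studied with the mass forced and damped.

Here we derive all three lifetime laws for the full nonlinear model of [5]. The cost of kicks and of noise is fixed by one function of the stored energy. The metastable lifetime diverges with exponent $1/2$, and the power that sustains it falls as the inverse square of the lifetime.

Several ingredients are known. Reduction to the Mathieu equation is standard for autoparametric systems [10], and that equation with added noise was solved in [12]. Loss of stability along a family of steady states is the "bifurcation without parameters" of Fiedler, Liebscher and Alexander [13]. Square-root passage times are familiar from intermittency [14]. Our treatment of noise uses perturbed test functions [15].

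Section II recalls the model. Section III finds the threshold and the cost of a perturbation. Section IV states the three lifetime laws, and Section V discusses them. The longer proofs are in the Appendices.

## II. The pendulum and its controller

A bob of mass $m$ on a rod of length $l$ is hinged to a pivot of mass $\mu$, which moves vertically on a spring. The angle $\varphi$ and the pivot coordinate $\xi$ obey [5]

$$\ddot\varphi+\gamma\dot\varphi+\frac gl\sin\varphi=-\frac{\ddot\xi}{l}\sin\varphi+\sigma f(t),\tag{1}$$

$$\ddot\xi+\omega^2\xi=-\epsilon\,(\dot\varphi^2\cos\varphi+\ddot\varphi\sin\varphi),\qquad \epsilon=\frac{lm}{m+\mu}.\tag{2}$$

Here $f$ is standard Gaussian white noise. We set $\sigma=0$ except in Section IV B. The parameters $g,\gamma,\omega>0$ and $0<\epsilon<l$ are arbitrary. Define

$$\theta=\varphi-\pi,\quad v=\dot\theta,\quad G=\frac gl,\quad \kappa=\frac\epsilon l,\quad u=\frac\xi l,\quad z=u-\kappa(1-\cos\theta),\tag{3}$$

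and $M=1-\kappa\sin^2\theta$. Then (1, 2) become

$$M\dot v=-\gamma v+(G-\omega^2u+\kappa v^2\cos\theta)\sin\theta+\sigma f,\qquad \ddot z=-\omega^2u.\tag{4}$$

The energy, in units of $(m+\mu)l^2$ and measured from the upright rest state, is

$$H=\tfrac12\dot z^2+\tfrac12\omega^2u^2+\tfrac12\kappa Mv^2-\kappa G(1-\cos\theta).\tag{5}$$

Its balance, in the Itô sense, reads

$$\dot H=-\kappa\gamma v^2+\frac{\kappa\sigma^2}{2M}+\kappa\sigma vf.\tag{6}$$

We write $X=(\theta,v)$, $Z=(z,\dot z)$ and $j=(\dot z^2+\omega^2z^2)/2$. The controller period is $\tau=2\pi/\omega$, and $\langle\cdot\rangle$ is the average over this period or over the phase of $Z$.

For each $J\ge0$ there is an inverted orbit $\Gamma_J$, on which $X=0$ and $H=j=J$. We call $J$ its stored energy.

Without noise, every trajectory converges to one $\Gamma_J$, or to one similar orbit with the pendulum hanging down. Indeed, $H$ decreases and has compact sublevel sets. By LaSalle's principle the limit set is invariant and has $v\equiv0$. On it $\ddot u=-\omega^2u$ and $(G-\omega^2u)\sin\theta=0$. Since $u$ has zero mean, $\sin\theta=0$. The limit set is connected and has one energy, so it is a single orbit.

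## III. Solving the model near the inverted state

Linearizing (4) in $X$ gives a damped Mathieu equation that does not contain $\kappa$:

$$\ddot\theta+\gamma\dot\theta=(G-\omega^2z)\,\theta,\qquad \ddot z=-\omega^2z.\tag{7}$$

Let $\lambda(J)$ be its largest Floquet exponent. Appendix A shows that $\lambda$ is positive up to a finite threshold $J_c$, where it vanishes with

$$\alpha\equiv-\lambda'(J_c)\ \ge\ \frac{G}{2\gamma J_c}>0.\tag{8}$$

Hence there is a maximal interval $(J_c,J_+)$ on which (7) is exponentially stable. Below, "stable orbit" means a $\Gamma_J$ with $J$ in this interval. For small $G$,

$$J_c=G\Big(1+\frac{\gamma^2}{\omega^2}\Big)\Big[1+\frac{G\,(7\omega^2-5\gamma^2)}{2(\gamma^2+\omega^2)(\gamma^2+4\omega^2)}+O(G^2)\Big].\tag{9}$$

The leading term is the criterion of [5]. The correction can have either sign, so that criterion is in general neither necessary nor sufficient.

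For $j\in(J_c,J_+)$, solve (7) with initial data $(Z,X)$ and put

$$Q(Z,X)=\gamma\int_0^\infty\dot\theta^2\,dt,\qquad V(Z,X)=\int_0^\infty(\theta^2+\dot\theta^2)\,dt.\tag{10}$$

These are quadratic forms in $X$, smooth in $Z$, and $V$ is positive definite. The vector field (4) differs from (7) by $O(|X|^3)$ in $\dot X$ and by $O(|X|^2)$ in $\dot Z$. Along the nonlinear motion, therefore,

$$\dot V=-|X|^2+O(|X|^4),\qquad \frac d{dt}(H-\kappa Q)=O(|X|^4).\tag{11}$$

Thus a small $X$ decays exponentially, and the trajectory converges to the stable orbit with

$$J=H(0)-\kappa Q(Z_0,X_0)+O(|X_0|^4).\tag{12}$$

The estimates are locally uniform in $\kappa$. Convergence to a stable orbit is therefore an open property of the initial state and $\kappa$. In particular, the threshold $J_c$ is the same for every back-reaction.

Let $q(Z)=Q(Z,(0,1))$. We define the *cost* $W$ and the *reserve* $R$ by

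$$W(J)=\langle q\rangle-\frac12,\qquad R(J)=\int_{J_c}^{J}\frac{dJ'}{W(J')}.\tag{13}$$

Appendix A proves that $W>0$. It also proves that the cost diverges at the threshold, in the following form. For every $K$ there are $t_1,\eta>0$ such that the solution of (7) with $X_0=(0,1)$ obeys

$$\int_0^{t_1}\dot\theta^2\,dt\ge K\qquad\text{whenever } j\le J_c+2\eta.\tag{14}$$

In particular, $R$ is finite.

These quantities become elementary as $\omega\to\infty$ at fixed $J,\gamma,G$. With $\zeta=\dot\theta-\dot z\theta$, Eq. (7) reads

$$\dot\theta=\zeta+\dot z\theta,\qquad \dot\zeta=G\theta-(\gamma+\dot z)(\zeta+\dot z\theta).$$

The coefficients stay bounded and $\langle\dot z^2\rangle=J$. By the averaging theorem, solutions converge on finite time intervals to those of $\ddot\theta+\gamma\dot\theta+(J-G)\theta=0$. They are analytic in the amplitude, so their derivatives in $J$ converge too.

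For $J>G$, exponential stability controls the tails of the integrals (10), and

$$q\to\gamma\int_0^\infty(\zeta^2+J\theta^2)\,dt=\frac12+\frac{J}{2(J-G)}.$$

Near the threshold, (14) holds uniformly for large $\omega$. Hence

$$J_c\to G,\qquad \alpha\to\frac1\gamma,\qquad W\to\frac{J}{2(J-G)},\qquad R\to2\Big(J-G-G\ln\frac JG\Big).\tag{15}$$

## IV. Three scenarios for losing stability

### A. Repeated perturbations

Start on a stable orbit $\Gamma_{J_0}$. Kick the pendulum with angular velocity $v_0$ at independent, uniformly distributed phases of the controller, with complete relaxation between kicks. Let $N$ be the number of the first kick after which the system does not return to a stable orbit.

**Result 1.** *As $v_0\to0$,*

$$\kappa v_0^2\,N\to R(J_0)\quad\text{in probability.}\tag{16}$$

A kick adds $\kappa v_0^2/2$ to $H$. By (12) it changes the stored energy by $-\kappa v_0^2(q-\frac12)+O(v_0^4)$, whose conditional mean is $-\kappa v_0^2W(J)+O(v_0^4)$. Over $O(v_0^{-2})$ kicks, the centered parts sum to a martingale with variance $O(v_0^2)$. By the Doob and Gronwall inequalities, $J$ follows $dJ/dn=-\kappa v_0^2W(J)$ up to $o(1)$, until it reaches $J_c+\eta$.

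Now take $\eta$ so small that (14) holds with $K=2/\gamma$. For small $v_0$, each later kick dissipates at least $\kappa v_0^2$ within the time $t_1$, while supplying half as much. At most $4\eta/(\kappa v_0^2)$ further kicks are survived. Letting $\eta\to0$ proves (16).

A weak back-reaction therefore postpones the loss of stability by a factor $1/\kappa$, but does not prevent it.

### B. Weak noise

Take an initial state whose noiseless trajectory stays in $|\theta|<\pi/2$ and converges to a stable orbit $\Gamma_{J_0}$. Let $T_\sigma$ be the first time at which the noisy pendulum becomes horizontal.

**Result 2.** *As $\sigma\to0$,*

$$\kappa\sigma^2\,T_\sigma\to R(J_0)\quad\text{in probability.}\tag{17}$$

The proof is in Appendix B. It shows that the stored energy drains at the rate $\kappa\sigma^2W(J)$, and that the final fall takes a negligible part of the lifetime.

For thermal noise at temperature $\Theta$, we have $\sigma^2=2\gamma k_B\Theta/(ml^2)$. Let $E=(m+\mu)l^2J_0$ and $E_c=(m+\mu)gl$. Taking first weak noise and then a fast controller, (15) and (17) give

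$$T_\sigma\simeq\frac{E-E_c-E_c\ln(E/E_c)}{\gamma k_B\Theta}.\tag{18}$$

This differs from thermal activation in two ways. The lifetime grows as $1/\Theta$ rather than exponentially, and its relative fluctuations vanish in probability.

### C. Metastability

Now fix the initial values of $\theta,\dot\theta,u,\dot u$ and vary $\kappa$. Call $\kappa_c$ *critical* if the trajectory converges to $\Gamma_{J_c}$. Call it *regular* if this convergence is not exponential.

A transition of the kind reported in [5] must occur at a critical value. To see this, let the initial energy be below $J_+$. Suppose that just below $\kappa_c$ the pendulum stays in $|\theta|\le\pi/2$ and converges to a stable orbit, while just above $\kappa_c$ it does not converge to one. By continuity, the trajectory at $\kappa_c$ has $|\theta|\le\pi/2$ and $H\ge J_c$ at all times. By Section II it converges to some $\Gamma_J$ with $J_c\le J<J_+$. The openness proved in Section III excludes $J>J_c$.

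Fix a small $\eta>0$. We define the lifetime $T$ as the time at which $H$ reaches $J_c-\eta$, with $T=\infty$ if it never does. At that time the tilt is of order $\eta$, however close $\kappa$ is to $\kappa_c$, and no stable orbit is accessible any more. Let $P$ be the mean of $-\dot H$ over the controller cycle in which $H$ passes $J_c$.

**Result 3.** *Let $\kappa_c$ be critical, and let $s=\kappa-\kappa_c\to0$.*

*(i) There is $c>0$ such that $T\ge c\,|s|^{-1/2}$.*

*(ii) If $\kappa_c$ is regular, there is a constant $U$ such that, whenever $T<\infty$,*

$$T=\frac{\pi}{\sqrt{\alpha P}}+O\Big(\ln\frac1P\Big),\qquad P=Us+o(s).\tag{19}$$

*If $U\neq0$, then $T$ is finite exactly on the side $Us>0$, where*

$$T\simeq\frac{\pi}{\sqrt{\alpha U(\kappa-\kappa_c)}}.\tag{20}$$

*On the other side the trajectory converges to a stable orbit with $\alpha(J-J_c)^2\simeq|Us|$.*

*(iii) For Lebesgue-almost every initial condition, every critical value is regular and has $U\ne0$.*

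Part (i) proves the conjecture of [5], and parts (ii) and (iii) show that the exponent is sharp. The proof is in Appendix C. The first relation in (19) holds even if $U=0$.

The same analysis locates the transition when the stored energy is close to threshold. Start the controller at a fixed phase with energy $J_c+x_0$, where $x_0>0$, and release the pendulum from rest at angle $\theta_0$. At $J=J_c$, the solution of (7) with these pendulum data tends to a periodic function. Write its mean dissipation as $\gamma\langle\dot\theta^2\rangle=D\theta_0^2$, and assume $D>0$.

Let $x_0\to0$ with $\kappa_*=\alpha x_0^2/(D\theta_0^2)\in(0,1)$ fixed. Then any fixed compact interval in $(0,1)$ with $\kappa_*$ in its interior contains exactly one critical value. It is regular, and

$$\kappa_c=\frac{\alpha x_0^2}{D\theta_0^2}\,[1+O(x_0)],\qquad U=D\theta_0^2\,[1+O(x_0)]>0.\tag{21}$$

Since $\kappa_*$ is arbitrary, metastability does not need a large back-reaction. What matters is the product $\kappa\theta_0^2$.

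The values reported in [5] are $\epsilon_c=0.86075$ for $|\theta_0|=0.07\pi$ and $\epsilon_c=0.6536$ for $|\theta_0|=0.08\pi$. They give $\epsilon_c\theta_0^2=0.0416$ and $0.0413$. This agrees with the scaling in (21), although their stored energy is not asymptotically close to $J_c$.

## V. Summary and Discussion

The autonomous Kapitza pendulum has one threshold $J_c$ for all back-reactions. The back-reaction determines how quickly disturbances bring the stored energy down to it.

Under weak kicks or weak noise, the relevant resource is the reserve $R(J)$. It is smaller than the excess energy $J-J_c$ would suggest near the threshold, because there the pendulum relaxes slowly and each disturbance is expensive.

The metastable state of [5] is a slow passage through the same threshold. Its dissipation is not a fixed maintenance cost, since $P\simeq\pi^2/(\alpha T^2)$. The longer the state lives, the less power it uses. Result 3 also predicts that the lifetime on one side of the transition is $\pi$ times the relaxation time $1/|\lambda|$ at the same distance on the other side. Neither relation has an adjustable constant.

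Two limitations remain. Result 3 follows the pendulum until its tilt reaches a small fixed size, and does not describe the subsequent fall. Also, our controller is harmonic and frictionless. It is open how much the reserve can be increased by choosing another controller potential.

## Appendix A: Threshold and cost

**Threshold.** The product of the Floquet multipliers of (7) is $e^{-\gamma\tau}$. At $J=0$ they are positive, and one exceeds $1$. Let $J_c$ be the first $J$ at which $1$ is a multiplier.

On $[0,J_c]$ the exponents are $\lambda\ge0$ and $-\gamma-\lambda$, so they are real and distinct. The two Floquet solutions depend continuously on $J$. They have no zeros at $J=0$, and zeros of solutions are simple, so they have none on $[0,J_c]$. For large $J$ every solution has zeros, by Sturm comparison. Hence $J_c<\infty$.

**Proof of (8).** At $J_c$ let $p>0$ be the periodic solution. Choose the time origin so that $k(t)=G-\omega^2z(t)$ is even. Then $\tilde p(t)=p(-t)$ solves the adjoint equation. With $h=p\tilde p$, the quantity

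$$\nu=\tilde p\dot p-p\dot{\tilde p}+\gamma h$$

is constant. Dividing by $h$ and averaging gives $\nu=\gamma/\langle1/h\rangle$, so $0<\nu\le\gamma\langle h\rangle$.

Insert a Floquet solution into (7), differentiate in $J$ using $z\propto\sqrt J$, multiply by $\tilde p$ and average. This gives

$$\nu\lambda'(J_c)=\frac{\langle hk\rangle-G\langle h\rangle}{2J_c}.$$

Next, $2\tilde p\dot p=\nu+\dot h-\gamma h$ and $2p(\gamma\tilde p-\dot{\tilde p})=\nu-\dot h+\gamma h$. Therefore

$$4\langle hk\rangle=4\langle\dot p(\gamma\tilde p-\dot{\tilde p})\rangle=\gamma\nu-\gamma^2\langle h\rangle-\langle\dot h^2/h\rangle\le0.$$

These relations imply (8).

**Derivation of (9).** The function $w=\dot p/p$ has zero mean and obeys $\dot w+\gamma w+w^2=k$. Thus $G=\langle w^2\rangle$. For small amplitude its Fourier coefficients satisfy, to the order needed,

$$w_2=-\frac{w_1^2}{\gamma+2i\omega},\qquad |(\gamma+i\omega)w_1+2w_2w_1^*|^2=\frac{J\omega^2}{2},\qquad G=2|w_1|^2+2|w_2|^2.$$

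Eliminating $w_1$ and $w_2$ gives (9).

**Positivity of $W$.** Add unit white noise to (7), and let $a,b,e$ be the periodic values of $\mathbb E\theta^2$, $\mathbb E\theta v$, $\mathbb Ev^2$. Superposition of impulse responses gives $\gamma\langle e\rangle=\langle q\rangle$. The moments obey

$$\dot a=2b,\qquad \dot b=e-\gamma b+ka,\qquad \dot e=-2\gamma e+2kb+1.$$

The determinant $\Delta=ae-b^2>0$ then satisfies $\dot\Delta=-2\gamma\Delta+a$. Hence $\langle a/\Delta\rangle=2\gamma$, and Jensen's inequality gives $\langle\Delta/a\rangle\ge1/(2\gamma)$. It follows that

$$W=\gamma\langle\Delta/a\rangle-\tfrac12+\gamma\langle b^2/a\rangle\ge\gamma\langle b^2/a\rangle.$$

If $b\equiv0$, then $a$ is constant and $\langle e\rangle=-Ga<0$, which is impossible. So $W>0$.

**Proof of (14).** For $j\le J_c$, the solution with $X_0=(0,1)$ has a zero, so it is not a multiple of the decaying Floquet solution. It either grows exponentially or approaches a nonconstant periodic function. In both cases $\int_0^\infty\dot\theta^2dt=\infty$. The finite-time integral is continuous in $Z$ and increasing in time. Compactness of the disk $j\le J_c$ gives (14).

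## Appendix B: Proof of Result 2

**1. Draining.** There are times $t_\sigma\to\infty$, with $\sigma^2t_\sigma\to0$, at which $X\to0$ and $j\to J_0$ in probability, with no earlier fall. We restart the clock there.

Stop the process when $|X|$ reaches a small $\delta$, or when $j$ leaves a compact subinterval of $(J_c,J_+)$ containing $[J_c+\eta,J_0]$ in its interior. By (11), the generator $\mathcal L$ satisfies

$$\mathcal LV\le-cV+C\sigma^2,\qquad \mathcal LV^2\le-cV^2+C\sigma^4.$$

Here and below $c,C$ denote positive constants. Over times $O(\sigma^{-2})$, Dynkin's formula gives

$$\mathbb E\!\int|X|^2dt=O(1),\qquad \mathbb E\!\int|X|^4dt\to0,\qquad \Pr(|X|\text{ reaches }\delta)\to0.$$

Choose a smooth $\chi(Z)$ whose derivative along the free rotation of $Z$ is $\kappa(q-\langle q\rangle)$. For $Y=H-\kappa Q+\sigma^2\chi$, Eqs. (6) and (11) give

$$\mathcal LY=-\kappa\sigma^2W(j)+O(|X|^4+\sigma^2|X|^2).$$

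The martingale part of $Y$ has integrand $O(\sigma|X|)$, so its variance tends to zero. Also $Y=j+O(|X|^2+\sigma^2)$, and $\delta$ is arbitrary. Thus

$$j(t)=J_0-\kappa\sigma^2\int_0^tW(j)\,dt'+o(1)$$

uniformly, in probability. By Gronwall's inequality, the pendulum stays upright until $j$ reaches $J_c+\eta$, at the time

$$\frac{R(J_0)-R(J_c+\eta)+o(1)}{\kappa\sigma^2}.\tag{B1}$$

**2. Dissipation near and below the threshold.** Fix $K$. Take $t_1,\eta$ from (14) with $8K$ in place of $K$, and put $t_2=2t_1$. We claim that for small $\sigma$,

$$\Pr\Big(\int_0^{t_2}v^2dt\ge K\sigma^2t_2\Big)\ge\frac1{13}\tag{B2}$$

for all initial states in the compact set $\mathcal K=\{|\theta|\le\pi/2,\ H\le J_c+2\eta\}$.

If not, take counterexamples with $\sigma_n\to0$ and convergent initial states. Suppose first that the limit has $X\ne0$. Its noiseless trajectory has $\int_0^{t_2}v^2dt>0$, by analyticity and the argument of Section II. The probability in (B2) then tends to $1$.

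Suppose instead that $X_n\to0$, and put $r_n=\max(|X_n|,\sigma_n)$. Along a subsequence, $X/r_n$ converges in law to a solution of (7) with added noise of strength $\sigma_*=\lim\sigma_n/r_n$. If $\sigma_*=0$, this is a nonzero deterministic solution, and the probability again tends to $1$.

If $\sigma_*>0$, the limit is Gaussian. By (14), its integral $S=\int_0^{t_2}v^2dt$ has $\mathbb ES\ge4K\sigma_*^2t_2$. Since $\mathbb Ev^4\le3(\mathbb Ev^2)^2$, we have $\mathbb ES^2\le3(\mathbb ES)^2$. The Paley–Zygmund inequality gives $\Pr(S\ge\mathbb ES/2)\ge1/12$. Each case contradicts the failure of (B2).

**3. The fall.** Restart at the time (B1). Apply the exponential martingale inequality to (6). With probability at least $1-e^{-\gamma/(\kappa\sigma)}$,

$$H(t)\le H(0)+\sigma+\frac{\kappa\sigma^2t}{2(1-\kappa)}-\frac{\kappa\gamma}2\int_0^tv^2dt'\qquad\text{for all }t.$$

Divide time into blocks of length $t_2$. Let $N_n$ count those among the first $n$ blocks in which the event (B2) occurs. As long as the blocks start in $\mathcal K$, the sequence $\exp(n/26-N_n)$ is a supermartingale. So $N_n\ge n/26-1/\sigma$ for all such $n$, with probability at least $1-e^{-1/\sigma}$. Consequently,

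$$H(nt_2)\le J_c+\eta+o(1)-\kappa\sigma^2nt_2\Big[\frac{\gamma K}{52}-\frac1{2(1-\kappa)}\Big].$$

For large $K$ the bracket is positive, so the sampled process cannot leave $\mathcal K$ by gaining energy. But $H\ge-\kappa G$ on $\mathcal K$. The pendulum must therefore pass the horizontal within a time $C/(K\sigma^2)$, with $C$ independent of $K$. Combining this with (B1), and letting $K\to\infty$ and $\eta\to0$, proves (17).

## Appendix C: Proof of Result 3 and Eq. (21)

**1. Reduction.** Near $\Gamma_{J_c}$ consider the return map to the section $\dot z=0$, $z>0$, in the coordinates $(H,X)$. It is smooth, commutes with $X\to-X$, and fixes the line $X=0$. Its multipliers at $(J_c,0)$ are $1,1,e^{-\gamma\tau}$.

We use the center manifold theorem with strong stable foliation [16]. For any finite $k$, in a sufficiently small neighborhood there is a $C^k$ invariant center manifold and a $C^k$ projection onto it that commutes with the map. Orbits approach their projections exponentially while they stay in the neighborhood. The construction is $C^k$ in parameters and respects the symmetry.

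On the center manifold let $x=H-J_c$, and let $y$ be the amplitude along $p$. Normalize $y$ so that the mean dissipation $\kappa\gamma\langle v^2\rangle$ of this linear mode is $\rho=y^2$. This is possible because $p$ is not constant. By (6), (8) and symmetry, the reduced map is

$$\bar x=x-\tau\rho\,[1+O(|x|+\rho)],\qquad \bar\rho=\rho\,[1-2\alpha\tau x+O(x^2+\rho)].\tag{C1}$$

The remainders are as smooth as we need in $(x,\rho,\kappa)$, by Whitney's theorem on even functions [17].

The return time is $\tau+O(|X|^2)$, and $\sum_n\rho_n$ is bounded by a constant times the drop in $x$. So counting each return as a time $\tau$ makes a bounded total error.

**2. An almost conserved quantity.** Give $x$ weight 1 and $\rho$ weight 2. By (C1), the increment of $\rho-\alpha x^2$ starts at weight 4, with terms $\rho x^2$ and $\rho^2$. The increments of $x\rho$ and $x^3$ start with $-\tau\rho(\rho+2\alpha x^2)$ and $-3\tau\rho x^2$. We can therefore choose $b_1(\kappa),b_2(\kappa)$ so that

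$$I=\rho-\alpha x^2+b_1x\rho+b_2x^3$$

has no increment below weight 5. In the variables $(x,I)$ the map is

$$\bar x=x-\tau(I+\alpha x^2)+A,\qquad \bar I=I+B.\tag{C2}$$

With $r=|x|+|I|^{1/2}$, the remainders obey

$$A,\ \partial_\kappa A=O(r^3),\qquad \partial_xA=O(r^2),\qquad \partial_IA=O(r),$$

$$B=O(\rho r^3),\qquad \partial_xB=O(r^4),\qquad \partial_IB=O(r^3),\qquad \partial_\kappa B=O(r^5).$$

In particular $|B|\le Cr^3(x-\bar x)$, and $x$ is monotone. Let $\hat r$ be the largest $r$ between steps $m$ and $n$, taken in either order. Summing the increments gives $\hat r\le r_m+|x_n|+C\hat r^2$, and hence

$$|I_n-I_m|\le C\,(r_m+|x_n|)^4.\tag{C3}$$

An orbit starting close to the origin thus stays in the neighborhood until $x$ reaches $-\eta$.

If the projected critical orbit has $\rho=0$, it is the origin, and the convergence is exponential. The perturbed orbit then starts at $r=O(s)$. Since $|x|+|y|$ changes by $O(r^2)$ per step, $T\ge c/|s|$. This proves (i) in the irregular case.

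Otherwise, let $m\to\infty$ in (C3). The critical orbit has $I_n=O(x_n^4)$, so $x_{n+1}=x_n-\alpha\tau x_n^2[1+O(x_n)]$. We label its steps by $n\ge n_0$, with $n_0$ large, so that $x_n$ is comparable to $1/n$. This is the regular case.

**3. Passage time.** Suppose that a nearby orbit crosses $x=0$. Let $m$ be its first step with $x_m\le0$, and put $P_0=\rho_m$. Then $x_m=O(P_0)$, and (C3) gives

$$\rho_n=(P_0+\alpha x_n^2)\,[1+O(|x_n|+P_0)].$$

Each step therefore contributes $\tau[1+O(|x_n|+P_0)]$ to the integral $\int dx/(P_0+\alpha x^2)$. The endpoints of the passage stay away from $x=0$ as $s\to0$. Summing over the steps,

$$T=\int_{-\infty}^{\infty}\frac{dx}{P_0+\alpha x^2}+O\Big(\ln\frac1{P_0}\Big)=\frac{\pi}{\sqrt{\alpha P_0}}+O\Big(\ln\frac1{P_0}\Big).$$

The crossing occurs after at least $cP_0^{-1/2}$ steps, when the true and projected orbits are exponentially close. Hence $P=P_0[1+O(\sqrt{P_0})]$. This proves the first relation in (19).

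**4. Dependence on $s$.** Let $\delta x_n,\delta I_n$ be the differences between the perturbed and critical orbits. Choose $\beta\ge n_0^{-2}$ such that both are at most $\beta|s|$ in modulus at step $n_0$.

While $|\delta x_n|\le x_n/2$ and $|\delta I_n|\le\alpha x_n^2/16$, we have $0<\partial\bar x/\partial x<1$ between the two orbits. Then (C2) gives

$$|\delta x_{n+1}|\le|\delta x_n|+C|\delta I_n|+C|s|n^{-3},$$

$$|\delta I_{n+1}-\delta I_n|\le C\big(n^{-4}|\delta x_n|+n^{-3}|\delta I_n|+n^{-5}|s|\big).$$

Put $S_n=\beta|s|+\max_{m\le n}|\delta I_m|$. The first inequality gives $|\delta x_n|\le CnS_n$. The second then gives $S_{n+1}\le(1+Cn^{-3})S_n$, so $S_n\le C\beta|s|$. For small $s$ the assumed bounds therefore persist up to $n_1=\lfloor|s|^{-1/3}\rfloor$, and

$$|\delta I_n-\delta I_m|\le C\beta|s|\,m^{-2}\qquad(n_0\le m\le n\le n_1).$$

For fixed $m$, the ratio $\delta I_m/s$ tends to a derivative $U_m$ as $s\to0$. The last inequality shows that $U_m$ has a limit $U$, with

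$$|U-U_m|\le C\beta m^{-2},\qquad \delta I_{n_1}=Us+o(s).\tag{C4}$$

The critical orbit has $I_{n_1}=O(|s|^{4/3})$. By (C3), the perturbed orbit therefore has

$$I_n=Us+o(s)\qquad\text{for all }n\ge n_1\text{ with }|x_n|\le x_{n_1}.\tag{C5}$$

If it crosses $x=0$, then $P=Us+o(s)$. Together with step 3, this gives (i) and (19).

Now let $U\ne0$. If $Us>0$, (C5) keeps $\rho$ away from zero, so the crossing occurs. If $Us<0$, a crossing is impossible, because it requires $I>0$. Then $\rho_n\to0$ and $\alpha x_\infty^2=-Us+o(s)$, with $x_\infty>0$. This completes (ii).

The argument applies unchanged when $s$ is a vector of changes in the initial state and $\kappa$. Then $Us$ is a linear form in $s$.

**5. Generic initial conditions.** Convergence to a stable orbit is an open property, and so is reaching $x<0$. Among the small starting points with $x,\rho>0$, those with neither property are exactly the critical ones.

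Consider a path from a point of the first kind to a point of the second, with $U>0$ at each of its critical points. It contains a critical point by connectedness. By (ii), each such point is isolated, with the first behavior before it and the second after it. Hence there is exactly one.

Apply this to the segment $|I|\le\alpha x^2/2$, at fixed $\kappa$ and small $x>0$. By (C3), its ends are of the two required kinds. By (C4), the derivative along it is $U=1+O(x^2)>0$. The critical points thus form a graph $I=I_c(x,\kappa)$, which is continuous because the critical set is closed.

By (C5), two critical points separated by a small vector $s$ satisfy $Us=o(|s|)$. So $I_c$ is differentiable. It is $C^1$ because $U_m\to U$ locally uniformly.

Every regular critical orbit eventually lies on this graph. Pulling the graph back by the projection and the flow gives countably many $C^1$ hypersurfaces in the five-dimensional space of initial states and $\kappa$. The condition $U=0$ says that the $\kappa$ direction is tangent to such a hypersurface. Its projection onto the four-dimensional space of initial states is then singular. By Sard's theorem, these singular values form a null set.

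The irregular critical pairs lie on countably many three-dimensional manifolds, formed by the strong stable manifold of $\Gamma_{J_c}$ as $\kappa$ varies. Their projections are null as well. This proves (iii).

**6. Proof of (21).** Here $\theta_0$ is comparable to $x_0$. At the first return, symmetry and the normalization of $\rho$ give

$$x=x_0+O(\theta_0^2),\qquad \rho=\kappa D\theta_0^2\,[1+O(x_0)].$$

These expansions can be differentiated in $\kappa$. Hence

$$I=\kappa D\theta_0^2-\alpha x_0^2+O(x_0^3),\qquad \partial_\kappa I=D\theta_0^2+O(x_0^3).$$

By (C3), every critical value equals $\kappa_*+O(x_0)$, and the two ends of the interval are of the two kinds in step 5. In (C4) we can take $n_0$ of order $1/x_0$ and $\beta$ of order $x_0^2$. Thus $U=D\theta_0^2+O(x_0^3)>0$ at every critical value. Step 5 then gives existence and uniqueness.
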